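\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ex}{\mathop{\mathbb{E}}}
\newcommand{\Px}{\mathop{\mathbb{P}}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dns}{\mathrm{dns}}
\newcommand{\wdns}{\mathrm{wdns}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\bias}{\mathrm{bias}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\title{An explicit Boolean function with threshold density beyond $2^{n/2}$}
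\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the \emph{threshold density} of a Boolean function on $n$ bits, the least number of parities that have a real linear combination with the same sign as the function.
Almost every function has threshold density $\Omega(2^n)$.
For explicit functions, the best lower bound we know of has stood at order $2^{n/2}$ since the work of Bruck (1990), and this is the limit of arguments that bound correlations with single parities.
We break this barrier: for odd $n$, the cubic polynomial $\Tr(x^7)$ on $\FF_{2^n}$ has threshold density at least $2^{(1/2 + \delta)n}$, for an absolute constant $\delta > 0$.
The bound holds even for weak representations, which may vanish on some inputs.
For those it is false for every quadratic polynomial, and also for $\Tr(x^7)$ when $n$ is even.
The main step is an inverse theorem for Bruck's inequality, obtained from the polynomial Freiman-Ruzsa theorem: when the inequality is nearly tight, the function correlates with a parity on a large affine subspace.
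\end{abstract}

\tableofcontents

\section{Introduction}

We study representations of a Boolean function $f: \FF_2^n \to \{\pm 1\}$ as the sign of a sparse polynomial,
\[ f(x) = \mathrm{sgn}\left(\sum_{u \in S} c_u \chi_u(x)\right), \qquad \chi_u(x) := (-1)^{\langle u, x \rangle}, \]
where the coefficients $c_u$ are arbitrary real numbers.
Such a representation is a depth-two circuit with a threshold gate on top of $|S|$ parity gates.
It is also a linear classifier for $f$ that uses $|S|$ monomials of any degree as its features.

How large must $S$ be?
Taking all $2^n$ parities always works, and a counting argument shows that almost every $f$ needs a constant fraction of them (see \cite{Saks,OS}).
For \emph{explicit} functions, meaning ones computable in time polynomial in $n$, much less is known.
Bruck \cite{Bruck} proved that $2^{n/2}$ parities are needed for certain quadratic polynomials.
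To our knowledge, no explicit function has since been shown to need $2^{(1/2 + \delta)n}$ parities for any constant $\delta > 0$.
We give such a function.

We first make the problem precise and explain why the exponent $\frac{1}{2}$ is a barrier.

\subsection{Sign Representations and the Spectral Bound}

There are two standard versions of sign representation \cite{ABFR,Saks}.

\begin{definition}[Strong and weak representation]
Let $f: \FF_2^n \to \{\pm 1\}$ and $F: \FF_2^n \to \RR$. We say that:
\begin{itemize}
\item $F$ \emph{strongly represents} $f$ if $f(x)F(x) > 0$ for all $x$;
\item $F$ \emph{weakly represents} $f$ if $f(x)F(x) \geq 0$ for all $x$ and $F$ is not identically zero.
\end{itemize}
\end{definition}

\begin{definition}[Threshold density]
The \emph{threshold density} $\dns(f)$ is the least number of non-zero Fourier coefficients of a function that strongly represents $f$.
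The \emph{weak threshold density} $\wdns(f)$ is the same minimum over weak representations.
\end{definition}
\noindent
Since $\dns(f) \geq \wdns(f)$, lower bounds on the weak density are the stronger statements.

\begin{proposition}[Spectral bound \cite{Bruck}]
\label{prop:bruck}
If $|\hat{f}(u)| \leq \lambda$ for all $u$, then $\wdns(f) \geq 1 / \lambda$.
\end{proposition}

By Parseval's identity we always have $\lambda \geq 2^{-n/2}$, so this bound never exceeds $2^{n/2}$.
Measuring correlations under another distribution $\mu$ does not help, because
\[ \sum_u \left(\Ex_{x \sim \mu} f(x)\chi_u(x)\right)^2 = 2^n \sum_x \mu(x)^2 \geq 1. \]
Thus, for every $f$ and every $\mu$, some parity has correlation at least $2^{-n/2}$ with $f$.

\subsection{Main Results: An Explicit Lower Bound}

Identify $\FF_2^n$ with the field $\FF_{2^n}$ using any basis, and write $\Tr: \FF_{2^n} \to \FF_2$ for the trace.
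The densities do not depend on this choice of basis.
Our function is
\[ f_n(x) := (-1)^{\Tr(x^7)}. \]
As $x^7 = x \cdot x^2 \cdot x^4$, the exponent is a polynomial of degree at most three in the bits of $x$.
A model of $\FF_{2^n}$ can be built deterministically in polynomial time \cite{Shoup}, so $f_n$ is explicit.

\begin{theorem}[Density of the cubic trace function]
\label{thm:main}
Let $\delta = 1 / 24000$. For all sufficiently large $n$:
\begin{itemize}
\item If $n$ is odd, then $\dns(f_n) \geq \wdns(f_n) \geq 2^{(1/2 + \delta)n}$.
\item If $n$ is even, then $\frac{1}{6} \cdot 2^{n/2} \leq \wdns(f_n) \leq 2^{n/2}$.
\end{itemize}
\end{theorem}
\noindent
In both cases all Fourier coefficients of $f_n$ are $O(2^{-n/2})$, so the spectral bound cannot tell the two cases apart.
The difference comes from the subfield $\FF_{2^{n/2}}$, which exists only for even $n$.

Degree three is the lowest degree for which the first statement can hold.

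\begin{proposition}[Quadratic polynomials]
\label{prop:quadratic}
If $q: \FF_2^n \to \FF_2$ has degree at most two, then $\wdns((-1)^q) \leq 2^{\lfloor n/2 \rfloor}$.
\end{proposition}

We record two consequences of Theorem~\ref{thm:main}, one for circuits and one for hypothesis testing.

\begin{corollary}[Threshold-of-parity circuits]
\label{cor:circuits}
There is an explicit family of cubic polynomials over $\FF_2$, one in $n$ variables for each $n$, that requires $\Omega(2^{(1/2 + \delta)n})$ gates in any circuit made of a threshold gate with arbitrary real weights on top of parity gates.
\end{corollary}

\begin{corollary}[Matching moments]
\label{cor:moments}
Let $n$ be odd and sufficiently large, and let $S \subseteq \FF_2^n$ have $|S| < 2^{(1/2 + \delta)n} - 1$.
Then there are probability measures $\mathcal{P}$ with support $f_n^{-1}(1)$ and $\mathcal{Q}$ with support $f_n^{-1}(-1)$ such that $\Ex_{\mathcal{P}} \chi_u = \Ex_{\mathcal{Q}} \chi_u$ for every $u \in S$.
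\end{corollary}
\noindent
That is, evaluating $f_n$ distinguishes $\mathcal{P}$ from $\mathcal{Q}$ perfectly, yet every polynomial in the prescribed monomials has the same mean under both.

\begin{remark}
Our result shows that explicit lower bounds can pass the exponent $\frac{1}{2}$, but it falls far short of the bound $2^{(1 - o(1))n}$ that holds for random functions.
We have not optimized $\delta$.
Much of the loss is in the exponents of Theorems~\ref{thm:bsg} and~\ref{thm:pfr} below.
\end{remark}

\subsection{Main Results: Structure Near the Spectral Bound}

Theorem~\ref{thm:main} follows from a description of the functions for which Proposition~\ref{prop:bruck} is nearly tight.
The description uses the following quantity.

\begin{definition}[Bias on an affine subspace]
For an affine subspace $W \subseteq \FF_2^n$, let
\[ \bias_W(f) := \max_u \left| \Ex_{x \in W} f(x)\chi_u(x) \right|. \]
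\end{definition}

Bias equal to 1 yields a sparse weak representation.
Indeed, if $f = \pm \chi_u$ on $W$, then $\pm \chi_u \mathbf{1}_W$ weakly represents $f$ and has exactly $2^n / |W|$ non-zero Fourier coefficients.
Therefore,
\begin{equation}
\label{eq:subspace-upper}
\bias_W(f) = 1 \quad \Longrightarrow \quad \wdns(f) \leq \frac{2^n}{|W|}.
\end{equation}
This meets the spectral bound when $|W| = \lambda 2^n$.
Our next result is an approximate converse.

\begin{theorem}[Inverse theorem for the spectral bound]
\label{thm:inverse}
There is an absolute constant $c > 0$ with the following property.
Suppose that $f: \FF_2^n \to \{\pm 1\}$ satisfies $|\hat{f}(u)| \leq \lambda$ for all $u$, and that $\wdns(f) \leq K / \lambda$.
Then there is an affine subspace $W$ with
\[ |W| \geq c K^{-148} \cdot \lambda 2^n \qquad \text{and} \qquad \bias_W(f) \geq c K^{-148}. \]
\end{theorem}

To pass the barrier, it then suffices to find a function with a flat spectrum that also has exponentially small bias on affine subspaces of dimension slightly \emph{below} $n/2$.
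The function $f_n$ has this property for odd $n$.

\begin{theorem}[Bias of the cubic trace function]
\label{thm:bias}
If $n$ is odd and $W \subseteq \FF_{2^n}$ is an affine subspace of dimension $d \leq n/2$, then
\[ \log_2 \bias_W(f_n) \leq 1 - \frac{n}{128} + \frac{1}{4}\left(\frac{n}{2} - d\right). \]
\end{theorem}
\noindent
Estimates of this kind for $f_n$ are due to Ben-Sasson and Kopparty \cite{BK}, whose results reach smaller dimensions than ours.
We give a direct proof in order to have explicit constants.

\subsection{Related Work}

Sparse sign representations were studied by Bruck \cite{Bruck} and by Bruck and Smolensky \cite{BS}, and early results are surveyed by Saks \cite{Saks}.
O'Donnell and Servedio \cite{OS} treat the strong and weak densities of worst-case and random functions.
The proof of Proposition~\ref{prop:bruck} is the closest precursor of our proof of Theorem~\ref{thm:inverse}.

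There are two other general methods for proving lower bounds on density.
Krause and Pudl\'{a}k \cite{KP} turn a function of threshold degree $D$ into a function on three times as many variables with density at least $2^D$.
This gives at most $2^{n/3}$ on $n$ variables.
Alternatively, $\dns(f)$ is at least the sign-rank of the matrix $(f(x + y))_{x, y}$, to which one may apply Forster's theorem \cite{Forster}.
For this matrix, Forster's bound is again $1 / \max_u |\hat{f}(u)|$.

Functions that are nearly unbiased on all large affine subspaces are called \emph{affine extractors}.
Bourgain \cite{Bourgain} constructed them for every linear dimension.
Ben-Sasson and Kopparty \cite{BK} used subspace polynomials to analyze $\Tr(x^7)$ down to dimension roughly $2n/5$.
Our Lemma~\ref{lem:three-points} adapts their idea that the coefficients of a subspace polynomial cannot have long runs of zeros.Our passage from the bias of a trilinear form to the rank of a space of matrices follows work comparing analytic rank with slice rank \cite{CM,Lampert}, particularly the elementary argument of Lampert.

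Using the Balog-Szemer\'{e}di-Gowers theorem and then a Freiman-type theorem to locate a subspace is a standard technique (e.g., \cite{Samorodnitsky}).
Ben-Sasson and Ron-Zewi \cite{BRZ} combined such tools with affine extractors to study two-source extractors, where there is a similar barrier at one half.
We obtain an exponential gain because Gowers, Green, Manners, and Tao \cite{GGMT} proved the polynomial Freiman-Ruzsa conjecture.
Our contribution is to show that these tools apply to sign representations with unrestricted coefficients.

\section{Notations}

Logarithms are to base 2, and $\Ex_{x \in W}$ is the uniform average over $W$.
For $\varphi: \FF_2^n \to \RR$, we write $\hat{\varphi}(u) := \Ex_x \varphi(x)\chi_u(x)$, so that $\varphi = \sum_u \hat{\varphi}(u)\chi_u$.
The indicator function of a set $A$ is $\mathbf{1}_A$.

We write $\KK$ for an algebraic closure of $\FF_{2^n}$ and $\ZZ_n$ for the integers modulo $n$.
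The notation $[a, b]$ refers to an interval of integers, reduced modulo $n$ when it indexes coordinates of $\KK^{\ZZ_n}$.
The set of non-zero coordinates of a vector $v$ is $\supp(v)$.

All constants implicit in $O(\cdot)$, $\Omega(\cdot)$, $\lesssim$, and $\gtrsim$ are absolute.

\section{Preliminaries}

\subsection{Additive Energy}

\begin{definition}[Additive energy]
For $\varphi: \FF_2^n \to \RR$, let
\[ \En(\varphi) := \sum_{x_1 + x_2 + x_3 + x_4 = 0} \varphi(x_1)\varphi(x_2)\varphi(x_3)\varphi(x_4) = 2^{3n} \sum_u \hat{\varphi}(u)^4. \]
For a set $A$, let $\En(A) := \En(\mathbf{1}_A)$.
\end{definition}
\noindent
The first expression shows that $\En(\varphi) \leq \En(|\varphi|)$ and that $\En(A) \leq |A|^3$.
The second shows that $\En(\cdot)^{1/4}$ is a norm.

We use the following two results from additive combinatorics.

\begin{theorem}[Balog-Szemer\'{e}di-Gowers theorem \cite{Schoen,RS}]
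\label{thm:bsg}
If $A \subseteq \FF_2^n$ is non-empty and $\En(A) \geq |A|^3 / L$, then there is $A' \subseteq A$ with $|A'| \gtrsim |A| / L$ and $|A' + A'| \lesssim L^4 |A'|$.
\end{theorem}

\begin{theorem}[Polynomial Freiman-Ruzsa theorem \cite{GGMT}]
\label{thm:pfr}
If $A \subseteq \FF_2^n$ is non-empty and $|A + A| \leq L|A|$, then $A$ is covered by at most $2L^{12}$ cosets of a subspace $H$ with $|H| \leq |A|$.
\end{theorem}

\subsection{Tools from Finite Fields}
\label{sec:fields}

\begin{theorem}[{Weil bound \cite[Theorem 5.38]{LN}}]
\label{thm:weil}
If $P \in \FF_{2^n}[x]$ has odd degree $D$, then
\[ \left|\sum_{x \in \FF_{2^n}} (-1)^{\Tr(P(x))}\right| \leq (D - 1)2^{n/2}. \]
\end{theorem}
\noindent
The parities are exactly the functions $(-1)^{\Tr(ux)}$ for $u \in \FF_{2^n}$.
So, for every $n$,
\begin{equation}
\label{eq:flat}
\max_u |\hat{f_n}(u)| \leq 6 \cdot 2^{-n/2}.
\end{equation}

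We will analyze a subspace of $\FF_{2^n}$ through the linear code generated by its conjugates.

\begin{definition}[Code of a subspace]
Let $\iota: \FF_{2^n} \to \KK^{\ZZ_n}$ be the $\FF_2$-linear map $\iota(x) := (x^{2^i})_{i \in \ZZ_n}$.
For an $\FF_2$-subspace $H \subseteq \FF_{2^n}$, let $C_H$ be the $\KK$-span of $\iota(H)$.
The \emph{twisted shift} $\sigma$ acts on $\KK^{\ZZ_n}$ by $(\sigma v)_i := v_{i - 1}^2$.
\end{definition}

\begin{proposition}
\label{prop:code}
Let $H$ have dimension $d$. Then:
\begin{enumerate}
\item The map $\iota$ takes a basis of $H$ to a basis of $C_H$, and the projection of $C_H$ to any $d$ cyclically consecutive coordinates is a bijection onto $\KK^d$.
\item If $v \in C_H$, then $\sigma v \in C_H$ and $\supp(\sigma v) = \supp(v) + 1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $h_1, \dots, h_d$ be a basis of $H$.
The Moore determinant $\det(h_j^{2^i})_{0 \leq i < d,\, 1 \leq j \leq d}$ is non-zero \cite[Lemma 3.51]{LN}.
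Starting the index $i$ at $i_0$ instead of 0 raises this determinant to the power $2^{i_0}$, which gives the first claim.

For the second, $\sigma$ fixes every $\iota(x)$, is additive, and satisfies $\sigma(\alpha v) = \alpha^2 \sigma v$ for $\alpha \in \KK$.
Hence it maps $C_H$ into itself.
The statement about supports is immediate.
\end{proof}

\subsection{Average Rank in a Space of Matrices}

Write $\mult(p, a)$ for the order of vanishing of a polynomial $p$ at a point $a$.

\begin{theorem}[Schwartz-Zippel lemma with multiplicities \cite{DKSS}]
\label{thm:sz}
If $p \in \FF_2[t_1, \dots, t_m]$ is non-zero and has degree at most $R$, then $\Ex_{a \in \FF_2^m} \mult(p, a) \leq R/2$.
\end{theorem}

The following known consequence (see \cite{Lampert}) lets us bound ranks over $\FF_2$ by working over $\KK$.

\begin{lemma}
\label{lem:avg-rank}
Let $M_1, \dots, M_m$ be matrices over $\FF_2$ of the same size, and let $M(t) := \sum_i t_i M_i$.
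For every $t^* \in \KK^m$,
\[ \Ex_{a \in \FF_2^m} \rank(M(a)) \geq \frac{1}{2}\rank(M(t^*)). \]
\end{lemma}
\begin{proof}
Let $R = \rank(M(t^*))$, and assume $R \geq 1$.
Choose an $R \times R$ submatrix $M'(t)$ that is invertible at $t^*$.
Then $p(t) := \det M'(t)$ is a non-zero polynomial over $\FF_2$ of degree $R$.

Fix $a \in \FF_2^m$.
By invertible row operations we may make at least $R - \rank(M(a))$ rows of $M'(a)$ vanish.
The same rows of $M'(a + z) = M'(a) + M'(z)$ then consist of linear forms in $z$.
Thus $\mult(p, a) \geq R - \rank(M(a))$.
Averaging over $a$ and applying Theorem~\ref{thm:sz} gives the result.
\end{proof}

\section{Proofs for General Functions}

\subsection{Inverse Theorem: Proof of Theorem~\ref{thm:inverse}}

Let us first describe the idea.
Suppose $F$ weakly represents $f$.
Because $|F| = fF$, the average of $|F|$ over any set is a correlation between $f$ and a sparse polynomial.
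Applied to the whole space, this shows that $|F|$ has small total mass.
On the other hand, Fourier sparsity forces $|F|$ to have large additive energy.
Together these imply that $|F|$ is large on a noticeable fraction of some affine subspace.
Applying the identity $|F| = fF$ again on that subspace shows that $f$ is biased there.

\paragraph{Mass and Energy}
Let $F = \sum_{u \in S} c_u \chi_u$ weakly represent $f$, with $s := |S| \leq K / \lambda$.
Rescale $F$ so that $\sum_u |c_u| = 1$, and put
\[ g := |F| = fF, \qquad M := \lambda 2^n. \]
Then $0 \leq g \leq 1$ pointwise.
For every affine subspace $W$,
\begin{equation}
\label{eq:local}
\Ex_{x \in W} g(x) = \sum_{u \in S} c_u \Ex_{x \in W} f(x)\chi_u(x) \leq \bias_W(f).
\end{equation}
Taking $W = \FF_2^n$ gives
\begin{equation}
\label{eq:mass}
\sum_x g(x) \leq M.
\end{equation}
By H\"{o}lder's inequality, $1 = \sum_u |c_u| \leq s^{3/4}(\sum_u c_u^4)^{1/4}$, and so
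\begin{equation}
\label{eq:energy}
\En(g) \geq \En(F) = 2^{3n}\sum_u c_u^4 \geq \frac{2^{3n}}{s^3} \geq \frac{M^3}{K^3}.
\end{equation}
Since also $\En(g) \leq (\sum_x g(x))^3 \leq M^3$, we have $K \geq 1$.
In passing, this proves Proposition~\ref{prop:bruck}.

\paragraph{Passing to a Level Set}
We next replace $g$ with a set.

\begin{lemma}
\label{lem:level-set}
There is a set $A \subseteq \FF_2^n$ such that
\[ \min_{x \in A} g(x) \geq \frac{1}{256K^3}, \qquad |A| \geq \frac{M}{16K}, \qquad \En(A) \geq \frac{|A|^3}{256K^3}. \]
\end{lemma}
\begin{proof}
Let $A_t := \{x : g(x) > t\}$, so that $g = \int_0^1 \mathbf{1}_{A_t}\,dt$.
By \eqref{eq:mass}, $\int_0^1 |A_t|\,dt \leq M$.
Write $\Delta := (M/K)^{3/4}$ and $\tau := 1 / (256K^3)$.
From \eqref{eq:energy} and the triangle inequality for $\En(\cdot)^{1/4}$,
\begin{equation}
\label{eq:layers}
\Delta \leq \int_0^1 \En(A_t)^{1/4}\,dt.
\end{equation}
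We bound the contributions of three kinds of $t$ to this integral, using $\En(A_t) \leq |A_t|^3$ and H\"{o}lder's inequality.
\begin{itemize}
\item Those with $t < \tau$ contribute at most $\int_0^{\tau} |A_t|^{3/4}\,dt \leq \tau^{1/4}M^{3/4} = \Delta / 4$.
\item Those with $|A_t| < M / (16K)$ contribute at most $(M / (16K))^{3/4} = \Delta / 8$.
\item Those with $\En(A_t) < \tau |A_t|^3$ contribute at most $\tau^{1/4}\int_0^1 |A_t|^{3/4}\,dt \leq \tau^{1/4}M^{3/4} = \Delta / 4$.
\end{itemize}
The total is less than $\Delta$.
By \eqref{eq:layers}, some $t \in [0, 1]$ is of none of these kinds, and we take $A = A_t$.
\end{proof}

\paragraph{Finding the Subspace}
Apply Theorem~\ref{thm:bsg} to $A$ with $L = 256K^3$.
This gives $A' \subseteq A$ with
\[ |A'| \gtrsim \frac{M}{K^4}, \qquad |A' + A'| \lesssim K^{12}|A'|. \]
By Theorem~\ref{thm:pfr}, $A'$ is covered by $J \lesssim K^{144}$ cosets of a subspace $H$ with $|H| \leq |A'|$.
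One of these cosets, which we call $W$, satisfies $|A' \cap W| \geq |A'| / J$.
It follows that
\[ |W| \geq \frac{|A'|}{J} \gtrsim \frac{M}{K^{148}} \qquad \text{and} \qquad \frac{|A' \cap W|}{|W|} \geq \frac{1}{J} \gtrsim \frac{1}{K^{144}}. \]
Finally, $g \geq 1 / (256K^3)$ on $A'$ and $g \geq 0$ everywhere.
So, by \eqref{eq:local},
\[ \bias_W(f) \geq \Ex_{x \in W} g(x) \gtrsim K^{-147} \geq K^{-148}, \]
which completes the proof. \qed

\section{Proofs for the Cubic Trace Function}

\subsection{Bias on Affine Subspaces: Proof of Theorem~\ref{thm:bias}}

In this subsection $n$ is odd, $W = x_0 + H$ for a subspace $H$ of dimension $d \leq n/2$, and
\[ w := \lfloor n/8 \rfloor. \]
We first reduce the problem to a lower bound on the ranks of certain bilinear forms, and then prove that bound using the codes of Section~\ref{sec:fields}.

\subsubsection{Reduction to a Rank Bound}

Define a symmetric trilinear form on $\KK^{\ZZ_n}$ by
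\[ \tilde{T}(v, y, z) := \sum_{i \in \ZZ_n} \; \sum_{(j_1, j_2, j_3)} v_{i + j_1}\, y_{i + j_2}\, z_{i + j_3}, \]
where $(j_1, j_2, j_3)$ runs over the six orderings of $0, 1, 2$.
For $a, b, c \in \FF_{2^n}$, put $T(a, b, c) := \tilde{T}(\iota(a), \iota(b), \iota(c))$.
This is the sum of $\Tr(ab^2c^4)$ over the six orderings of $a, b, c$, so it is an $\FF_2$-valued trilinear form.

Let $h(x) := \Tr(x \cdot x^2 \cdot x^4)$.
Expanding by trilinearity gives
\begin{equation}
\label{eq:derivative}
h(x) + h(x + a) + h(x + b) + h(x + a + b) = T(a, b, x) + \kappa(a, b),
\end{equation}
where $\kappa(a, b)$ does not depend on $x$.
Define the set $Z$ and the real number $r \geq 0$ by
\[ Z := \{(a, b) \in H^2 : T(a, b, c) = 0 \text{ for all } c \in H\}, \qquad |Z| = 2^{2d - r}. \]

\begin{proposition}
\label{prop:cs}
We have $\bias_W(f_n) \leq 2^{-r/4}$.
\end{proposition}
\begin{proof}
Fix $u$ and let $\varphi := f_n \chi_u$.
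Two applications of the Cauchy-Schwarz inequality give
\[ \left|\Ex_{x \in W} \varphi(x)\right|^4 \leq \Ex_{a, b \in H} \; \Ex_{x \in W} \varphi(x)\varphi(x + a)\varphi(x + b)\varphi(x + a + b). \]
The four factors of $\chi_u$ cancel.
By \eqref{eq:derivative}, the inner average is then zero unless $(a, b) \in Z$, in which case it is at most 1.
So the right-hand side is at most $2^{-r}$.
\end{proof}

For $a \in H$, let $\rho(a)$ be the rank of the bilinear form $T(a, \cdot, \cdot)$ on $H$.

\begin{proposition}
\label{prop:low-rank-subspace}
There is a subspace $U \subseteq H$ such that
\[ (d - \dim U) + \Ex_{a \in U}\rho(a) \leq 2r. \]
\end{proposition}
\begin{proof}
The set $Z$ is symmetric, and for each $b \in H$ its fiber $Z_b := \{a : (a, b) \in Z\}$ is a subspace of $H$ of codimension $\rho(b)$.
Draw $(a, b)$ uniformly from $Z$.
Then $b$ takes the value $b_0$ with probability $2^{r - d - \rho(b_0)}$, so the Shannon entropy of $b$ is $d - r + \Ex \rho(b)$.
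This entropy is at most $d$, so $\Ex \rho(b) \leq r$.
By symmetry, $\Ex \rho(a) \leq r$ as well.

Conditional on $b$, the element $a$ is uniform on $Z_b$.
Hence some value of $b$ has $\rho(b) + \Ex_{a \in Z_b}\rho(a) \leq 2r$, and we take $U = Z_b$.
\end{proof}

The heart of the argument is the following opposite estimate, which we prove in the next subsection.

\begin{proposition}
\label{prop:high-rank}
Let $U \subseteq H$ be a subspace of dimension $m$.
Then there is $v \in C_U$ such that the bilinear form $\tilde{T}(v, \cdot, \cdot)$ has rank at least $w - 2(n - m - d) - 8$ on $C_H$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Take $U$ from Proposition~\ref{prop:low-rank-subspace}, with basis $b_1, \dots, b_m$.
Let $M_i$ be the matrix of $T(b_i, \cdot, \cdot)$ in a fixed basis of $H$.
By Proposition~\ref{prop:code}, for $t \in \KK^m$ the matrix $\sum_i t_i M_i$ represents the form $\tilde{T}(\sum_i t_i \iota(b_i), \cdot, \cdot)$ on $C_H$.
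So, Lemma~\ref{lem:avg-rank} and Proposition~\ref{prop:high-rank} give
\[ \Ex_{a \in U}\rho(a) \geq \frac{w}{2} - (n - m - d) - 4. \]
When we substitute this into Proposition~\ref{prop:low-rank-subspace}, the terms involving $m$ cancel, leaving
\[ 2r \geq \frac{w}{2} - (n - 2d) - 4. \]
As $w \geq n/8 - 1$, we find $r \geq \frac{n}{32} - (\frac{n}{2} - d) - \frac{9}{4}$.
The result follows from Proposition~\ref{prop:cs}.
\end{proof}

\subsubsection{The Rank Bound: Proof of Proposition~\ref{prop:high-rank}}

We may assume that $w - 2(n - m - d) - 8 > 0$, since otherwise there is nothing to prove.
Then $w \geq 9$ and $m > n - d - w/2 \geq 7w/2$.
Writing $\ell := n - m$, we therefore have
\begin{equation}
\label{eq:params}
m \geq w + 6, \qquad \ell > \frac{n}{2} \geq 4w, \qquad \ell > m.
\end{equation}

Our goal is a vector in $C_U$ with many non-zero entries, all lying in a short interval.
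Since $\dim C_U = m$, there is a non-zero $y \in C_U$ that vanishes on the $m - 1$ coordinates $[\ell + 1, n - 1]$.
By Proposition~\ref{prop:code}, no non-zero element of $C_U$ vanishes on $m$ consecutive coordinates.
Thus,
\[ \{0, \ell\} \subseteq \supp(y) \subseteq [0, \ell]. \]
The next lemma supplies a third non-zero entry, far from these two.
It is the only place where we use that $n$ is odd.

\begin{lemma}
\label{lem:three-points}
The support of $y$ meets $[w, \ell - w]$.
\end{lemma}
\begin{proof}
Suppose not.
We will combine shifts of $y$ into a non-zero element of $C_U$ that vanishes on $m$ consecutive coordinates.

It is convenient to work with finitely supported sequences indexed by $\ZZ$, on which $\sigma$ acts by the same formula as before.
Let $\pi$ be the linear map to $\KK^{\ZZ_n}$ that adds up entries whose indices are congruent modulo $n$.
This map commutes with $\sigma$.
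Call the largest index in the support of a non-zero sequence its \emph{top}.

By assumption, $y = \pi(A + B)$, where
\begin{itemize}
\item $A$ is supported in $[0, w - 1]$ and is non-zero, with top $\alpha$, say;
\item $B$ is supported in $[\ell - w + 1, \ell]$ and has top $\ell$.
\end{itemize}
Let $y' := \sigma^{m + w - 1}y \in C_U$.
Let $A' := \sigma^{m + w - 1}A$, and let $B'$ be $\sigma^{m + w - 1}B$ with all of its indices decreased by $n$.
Then $y' = \pi(B' + A')$, where
\begin{itemize}
\item $B'$ is supported in $[0, w - 1]$ and has top $w - 1$;
\item $A'$ is supported in $[m + w - 1, m + 2w - 2]$ and has top $m + w - 1 + \alpha$.
\end{itemize}

The $2w$ sequences $\sigma^j A$ and $\sigma^j B'$, for $0 \leq j < w$, are all supported on the $2w - 1$ indices $[0, 2w - 2]$.
So there are $\beta_j, \gamma_j \in \KK$, not all zero, with
\begin{equation}
\label{eq:relation}
\sum_{j = 0}^{w - 1}\beta_j \sigma^j A + \sum_{j = 0}^{w - 1}\gamma_j \sigma^j B' = 0.
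\end{equation}
The $\sigma^j A$ have distinct tops and so are linearly independent, and the same is true of the $\sigma^j B'$.
Hence both sums in \eqref{eq:relation} are non-zero.
Let $p$ and $q$ be the largest indices with $\beta_p \neq 0$ and $\gamma_q \neq 0$.
Comparing the tops of the two sums gives
\[ \alpha + p = w - 1 + q. \]

Now define
\[ z := \sum_{j = 0}^{w - 1}\beta_j \sigma^j B + \sum_{j = 0}^{w - 1}\gamma_j \sigma^j A'. \]
By \eqref{eq:relation}, $\pi(z) = \sum_j \beta_j \sigma^j y + \sum_j \gamma_j \sigma^j y'$, which belongs to $C_U$.
The first sum defining $z$ has top $\ell + p$.
The second has top $m + w - 1 + \alpha + q = m + 2\alpha + p$.
These differ by $n - 2m - 2\alpha$, which is odd, so $z \neq 0$.

The support of $z$ lies in
\[ [\ell - w + 1, \ell + w - 1] \,\cup\, [m + w - 1, m + 3w - 3]. \]
Any two points of this set differ by at most $\max\{2w - 2,\; \ell - m,\; m - \ell + 4w - 4\}$, which is less than $\ell$ by \eqref{eq:params}.
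So $z$ is supported on $\ell < n$ consecutive integers.
Then $\pi(z)$ is non-zero and vanishes on $n - \ell = m$ consecutive coordinates, contradicting Proposition~\ref{prop:code}.
\end{proof}

Fix $j_0 \in \supp(y) \cap [w, \ell - w]$.
Since $\KK$ is infinite, some linear combination $v \in C_U$ of $y, \sigma y, \dots, \sigma^{w - 1}y$ has as its support the union of their supports.
This union contains the three disjoint intervals
\[ [0, w - 1], \qquad [j_0, j_0 + w - 1], \qquad [\ell, \ell + w - 1]. \]
Consequently,
\[ \supp(v) \subseteq [0, \ell + w - 1] \qquad \text{and} \qquad |\supp(v)| \geq 3w. \]

Consider the bilinear form $Q := \tilde{T}(v, \cdot, \cdot)$, and let $e_i$ be the standard basis vectors of $\KK^{\ZZ_n}$.
By the definition of $\tilde{T}$, the entry $Q(e_i, e_k)$ is the sum of $v_j$ over those $j$ for which $\{i, j, k\}$ is a set of three cyclically consecutive residues.
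So $Q$ depends only on the coordinates in
\[ I := [-2, \ell + w + 1], \qquad |I| = \ell + w + 4 \leq n - 2, \]
where the inequality is from \eqref{eq:params}.

For $j, j' \in \supp(v)$, viewed as integers in $[0, \ell + w - 1]$, we have
\[ Q(e_{j - 1}, e_{j + 1}) = v_j \neq 0, \qquad Q(e_{j - 1}, e_{j' + 1}) = 0 \quad \text{if } j' > j. \]
The second identity holds because $3 \leq (j' + 1) - (j - 1) \leq n - 3$.
These entries form a triangular submatrix with non-zero diagonal.
Thus $Q$ has rank at least $3w$ on $\KK^I$.

Since $|I| \geq d$, Proposition~\ref{prop:code} shows that the projection of $C_H$ to $\KK^I$ has dimension $d$.
Restricting a bilinear form to a subspace of codimension $k$ lowers its rank by at most $2k$.
The rank of $Q$ on $C_H$ is therefore at least
\[ 3w - 2(\ell + w + 4 - d) = w - 2(n - m - d) - 8, \]
as claimed. \qed

\subsection{Threshold Density: Proof of Theorem~\ref{thm:main}}

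\subsubsection{Odd Dimension}

By \eqref{eq:flat}, we may apply Theorem~\ref{thm:inverse} with
\[ \lambda := 6 \cdot 2^{-n/2}, \qquad K := \lambda \cdot \wdns(f_n) \geq 1. \]
We obtain an affine subspace $W$ with
\begin{equation}
\label{eq:final-W}
\dim W \geq \frac{n}{2} - 148\log K - O(1), \qquad \log \bias_W(f_n) \geq -148\log K - O(1).
\end{equation}

We may assume that $\dim W \leq n/2$.
Otherwise, partition $W$ into affine subspaces of dimension $(n - 1)/2$.
By the triangle inequality, one of these has bias at least $\bias_W(f_n)$, and replacing $W$ by it preserves \eqref{eq:final-W}.

Combining \eqref{eq:final-W} with Theorem~\ref{thm:bias} now gives
\[ -148\log K \leq -\frac{n}{128} + 37\log K + O(1). \]
That is, $\log K \geq n / (128 \cdot 185) - O(1) = n / 23680 - O(1)$.
We conclude that
\[ \wdns(f_n) = \frac{K}{\lambda} \gtrsim 2^{(1/2 + 1/23680)n}, \]
which exceeds $2^{(1/2 + \delta)n}$ for sufficiently large $n$.

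\subsubsection{Even Dimension}

The lower bound follows from Proposition~\ref{prop:bruck} and \eqref{eq:flat}.
For the upper bound, let $W = \FF_{2^{n/2}} \subseteq \FF_{2^n}$.
Every $z \in W$ has $\Tr(z) = 0$, because the terms $z^{2^i}$ and $z^{2^{i + n/2}}$ of the trace cancel in pairs.
As $W$ is closed under $x \mapsto x^7$, we have $f_n = 1$ on $W$.
Then \eqref{eq:subspace-upper} gives $\wdns(f_n) \leq 2^{n/2}$. \qed

\appendix

\section{Omitted Proofs}

\subsection{Proof of Proposition~\ref{prop:quadratic}}

The form $q(x + y) + q(x) + q(y) + q(0)$ is bilinear and alternating.
It therefore vanishes on $H \times H$ for some subspace $H$ of dimension at least $\lceil n/2 \rceil$.
On such a subspace $q$ is affine, so $\bias_H((-1)^q) = 1$, and \eqref{eq:subspace-upper} applies.

\subsection{Proof of Corollary~\ref{cor:circuits}}

For odd $n$, use $\Tr(x^7)$.
Given a circuit with $s$ parity gates, perturb its threshold so that no input attains it exactly, without changing the function computed.
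This yields a strong representation by $s$ parities and the constant function.
So $s \geq \dns(f_n) - 1$, and Theorem~\ref{thm:main} applies.

For even $n$, use the polynomial for $n - 1$ and ignore the last variable.
Fixing that variable turns a circuit for this function into one for $f_{n - 1}$ with no more gates.

\subsection{Proof of Corollary~\ref{cor:moments}}

Let $S' := S \cup \{0\}$, so that $|S'| < \wdns(f_n)$ by Theorem~\ref{thm:main}.
Then the span of $\{f_n\chi_u : u \in S'\}$ contains no non-zero non-negative function.
By Stiemke's theorem of the alternative, a subspace with this property is orthogonal to a strictly positive function $\mu$.
We normalize $\mu$ to be a probability measure, and obtain
\[ \Ex_{x \sim \mu} f_n(x)\chi_u(x) = 0 \quad \text{for all } u \in S'. \]
The case $u = 0$ shows that $f_n^{-1}(1)$ and $f_n^{-1}(-1)$ each have measure $\frac{1}{2}$.
Let $\mathcal{P}$ and $\mathcal{Q}$ be $\mu$ conditioned on these two sets.
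The displayed equation then says that $\frac{1}{2}(\Ex_{\mathcal{P}}\chi_u - \Ex_{\mathcal{Q}}\chi_u) = 0$.

\end{document}
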